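\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\css}{\subset\subset}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large A short derivation of nonlinear elasticity \\[1mm] from atomistic cell energies}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
\\[0.8cm]
\end{center}

\begin{abstract}
We give an elementary proof of the theorem of Braun and Schmidt that multi-body lattice energies with $p$-growth $\Gamma$-converge to an elastic energy whose density is given by an asymptotic cell formula. The argument rests on one inequality, obtained from a single cut-off on a lattice cube, which is averaged over all positions of the cube. For a periodic deformation this average shows that the cell formula converges and that its limit is continuous. For a general deformation it is the $\liminf$-inequality. No integral representation theorem, blow-up, selection of a good boundary layer or quasiconvexity is used.
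\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of a theorem of Braun and Schmidt \cite{BS}, which identifies the elastic energy of a crystal as the $\Gamma$-limit of its atomistic energy. In general the limiting density cannot be found by the Cauchy-Born rule, since the atoms may lower their energy by oscillating on the scale of the lattice, see Friesecke and Theil \cite{FT}. It is determined instead by cell problems on larger and larger cubes, as in the homogenization theorem of Braides \cite{Br} and M\"uller \cite{Mu}.

For pair interactions such a result is due to Alicandro and Cicalese \cite{AC}. Braun and Schmidt treat general cell energies, and Braides and Kreutz \cite{BK} allow multi-body interactions of unbounded range. All three papers follow the localization method. One extracts a $\Gamma$-convergent subsequence, shows that its limit is a measure as a function of the domain, applies an integral representation theorem, and identifies the integrand through a second $\Gamma$-convergence result with boundary conditions.

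The shortest route to theorems of this type that we know of is the blow-up method of Fonseca and M\"uller \cite{FM}. It was adapted to homogenization by Braides, Maslennikov and Sigalotti \cite{BMS}; for a use on lattices see, e.g., \cite{BV}. There one passes to a weak$^*$ limit of the energy measures and differentiates it at a point where the limiting deformation is differentiable in the $L^p$ sense. One then extracts a diagonal sequence of rescaled deformations and corrects its boundary values by De Giorgi's method of choosing one among many layers. The convergence of the cell formula and the continuity of its limit need arguments of their own. Below, all of these steps are replaced by one inequality and two averages of it.

To state the result, let $\la=A\Z^d$ be a Bravais lattice, $\Omega\subset\R^d$ a bounded open set with Lipschitz boundary and $1<p<\infty$. A deformation $y$ of $\e\la\cap\Omega$ has the energy
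\begin{equation}\label{eq:energy}
F_\e(y)=\e^d\sum_{x\in(\la_\e'(\Omega))^\circ}W_{\rm cell}(\bar\nabla y(x)),
\end{equation}
where the sum runs over the lattice cells inside $\Omega$ and $\bar\nabla y$ records the relative positions of the corners of a cell. The definitions are those of \cite{BS} and are recalled in Section \ref{sec:prelim}. The only hypothesis, Assumption \ref{ass:growth}, is that $W_{\rm cell}$ has $p$-growth from above and below. We write $y_M(x)=Mx$ and $P_N=A(0,N)^d$.

\begin{thm}[$\Gamma$-convergence, {\cite[Theorem 1.1]{BS}}]\label{thm:main}
Let Assumption \ref{ass:growth} hold. Then the limit
\begin{equation}\label{eq:cell}
W_{\rm cont}(M)=\frac1{\abs{\det A}}\lim_{N\to\infty}\frac1{N^d}
\inf\Bigg\{\sum_{x\in(\la_1'(P_N))^\circ}W_{\rm cell}(\bar\nabla y(x))\colon y\in\B_1(P_N,y_M)\Bigg\}
\end{equation}
exists for all $M\in\R^{d\times d}$ and defines a continuous function $W_{\rm cont}\colon\R^{d\times d}\to[0,\infty)$. As $\e\to0$, both in $L^p(\Omega;\R^d)$ and in $L^p_{loc}(\Omega;\R^d)/\R$, the functionals $F_\e$ $\Gamma$-converge to
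\[
F(y)=\begin{dcases}
\int_\Omega W_{\rm cont}(\nabla y)\,dx&\text{if }y\in W^{1,p}(\Omega;\R^d),\\
\infty&\text{otherwise.}
\end{dcases}
\]
\end{thm}

The idea of the proof is as follows. We look at a deformation through a window of $N^d$ cells and force it to be affine on the boundary of the window, by a cut-off in a layer of relative width $\delta$. This bounds the cell problem by the energy in the window, with the energy in the layer counted a bounded number of times, and an error measuring the distance to the affine map. For a given window the layer may well carry most of the energy. But when the window slides through all positions, each cell lies in the layer only for a fraction $O(\delta)$ of the windows that contain it, so no layer has to be selected. For the window placed at $x$ we use the affine map with gradient $\nabla y(x)$. Integration in $x$ then produces $\int W_{\rm cont}(\nabla y)$ at once, for any Sobolev function $y$, and the error vanishes because translations are continuous in $L^p$.

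The ingredients have precedents. The cut-off computation is the usual one and occurs in \cite{AC,BS}. Describing the density by periodic perturbations of arbitrary period, and building recovery sequences from these on piecewise affine maps, is classical, see \cite{Mu}. Writing an energy as an average of local energies over translations is the starting point of Alberti and M\"uller \cite{AM} and of Sandier and Serfaty \cite{SS}, and has been applied to random nonconvex homogenization by Berlyand, Sandier and Serfaty \cite{BSS}. These authors pass to limiting probability measures on spaces of patterns. What we contribute is the observation that averaging the cut-off estimate itself, at fixed $\e$, makes any such limit object unnecessary and proves all parts of Theorem \ref{thm:main} other than the upper bound.

The accompanying results \cite[Theorems 1.2--1.4]{BS} follow with little further work. For $g\in W^{1,\infty}(\R^d;\R^d)$, let $F^g_\e$ equal $F_\e$ on $\B_\e(\Omega,g)$ and let $F^g$ equal $F$ on $g+W^{1,p}_0(\Omega;\R^d)$, both being $\infty$ elsewhere.

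\begin{thm}[Compactness]\label{thm:compact}
Let Assumption \ref{ass:growth} hold and let $\Omega$ be connected. If $\e_n\to0$ and $F_{\e_n}(u_n)$ is bounded, then a subsequence of $u_n$ converges in $L^p_{loc}(\Omega;\R^d)/\R$ to an element of $W^{1,p}(\Omega;\R^d)$.
\end{thm}

\begin{thm}[Boundary conditions]\label{thm:bdry}
Let Assumption \ref{ass:growth} hold. Then $F^g_\e$ $\Gamma$-converges to $F^g$ in $L^p(\Omega;\R^d)$. If $\e_n\to0$ and $F^g_{\e_n}(u_n)$ is bounded, then a subsequence of $u_n$ converges in $L^p(\Omega;\R^d)$ to an element of $g+W^{1,p}_0(\Omega;\R^d)$.
\end{thm}

We do not discuss the further results of \cite{BS}, such as those on longer-range interactions, multi-lattices and the validity of the Cauchy-Born rule.

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:estimate} we prove the basic inequality and deduce the convergence of the cell formula. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}. Section \ref{sec:bvp}, on which the earlier sections do not depend, contains the proofs of Theorems \ref{thm:compact} and \ref{thm:bdry}.

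\section{The model and preliminaries}\label{sec:prelim}

\subsection{The atomistic model}

The $\e$-cells are the sets $\e A(k+[0,1)^d)$, $k\in\Z^d$. We denote the cell containing $x$ by $Q_\e(x)$ and its midpoint by $\bar x$. Given a bounded open set $U$, we call a cell an \emph{interior cell} if its closure lies in $U$, and a \emph{boundary cell} if its closure meets both $U$ and $\R^d\setminus U$. The set of midpoints of the interior cells is $(\la_\e'(U))^\circ$, and the union of these cells is $U_\e$.

The space $\B_\e(U)$ of lattice deformations consists of the maps $y\colon U\to\R^d$ that are constant on the intersection of $U$ with each cell. Such a map belongs to $\B_\e(U,g)$ if $y=g(\bar x)$ on $Q_\e(x)\cap U$ for every corner $x$ of a boundary cell.

Enumerate $A\{-\frac12,\frac12\}^d$ as $z_1,\dots,z_{2^d}$. For $x\in(\la_\e'(U))^\circ$ put $y_i=y(x+\e z_i)$, let $\bar y$ be the mean of these values and set
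\[
\bar\nabla y(x)=\e^{-1}(y_1-\bar y,\dots,y_{2^d}-\bar y).
\]
This matrix lies in the space $V_0\subset\R^{d\times2^d}$ of matrices whose columns sum to zero. The energy $F_\e(y)$ is given by \eqref{eq:energy} if $y\in\B_\e(\Omega)$ and is $\infty$ otherwise.

\begin{ass}\label{ass:growth}
The function $W_{\rm cell}\colon\R^{d\times2^d}\to[0,\infty)$ satisfies
\[
c\abs G^p-c'\le W_{\rm cell}(G)\le c''(\abs G^p+1)\quad\text{for all }G\in V_0,
\]
with constants $c,c',c''>0$.
\end{ass}

No continuity or measurability of $W_{\rm cell}$ is required. Throughout, $C$ denotes constants that depend only on $d,p,c,c',c''$.

\subsection{A normalization}

Replacing $y,\Omega,M$ by $y\circ A,A^{-1}\Omega,MA$ leaves the discrete energies unchanged, and the Jacobian of this substitution accounts for the factor $\abs{\det A}^{-1}$ in \eqref{eq:cell}. So we assume from now on that $\la=\Z^d$ and $A$ is the identity. Let
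\[
D_\e u(x)=\Big(\frac{u(x+\e\sigma)-u(x)}\e\Big)_{\sigma\in\{0,1\}^d\setminus\{0\}},\qquad D=D_1.
\]
We extend each $u\in\B_\e(\Omega)$ to a function on $\R^d$ that is constant on every cell; the values on cells that miss $\Omega$ are arbitrary. Then $D_\e u$ is constant on every cell, and on interior cells $\bar\nabla u$ is the image of $D_\e u$ under a fixed linear isomorphism onto $V_0$. If $W$ is the composition of $W_{\rm cell}$ with this isomorphism, we have
\begin{equation}\label{eq:growth}
F_\e(u)=\int_{\Omega_\e}W(D_\e u)\,dx,\qquad 0\le W(G)\le C(1+\abs G^p),\qquad \abs G^p\le C(1+W(G)).
\end{equation}

\subsection{$\Gamma$-convergence and Sobolev functions}

We fix a sequence $\e=\e_n\to0$ and omit the index. $\Gamma$-convergence of $F_\e$ to $F$ means that $F(y)\le\liminf F_\e(u_\e)$ whenever $u_\e\to y$, and that every $y$ has a recovery sequence $u_\e\to y$ with $\limsup F_\e(u_\e)\le F(y)$. Convergence in $L^p_{loc}(\Omega;\R^d)/\R$ is convergence in $L^p_{loc}(\Omega;\R^d)$ after subtraction of suitable constants. We use three textbook facts.
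\begin{enumerate}[(i)]
\item For any sequence of functionals $F_\e$ on $L^p(\Omega;\R^d)$, the infimum
\[
F''(y)=\inf\{\limsup F_\e(u_\e)\colon u_\e\to y\text{ in }L^p(\Omega;\R^d)\}
\]
is attained, and $F''$ is lower semicontinuous on $L^p(\Omega;\R^d)$. Both follow by a diagonal argument, see \cite{DM}.
\item Call a Lipschitz map on $\R^d$ \emph{piecewise affine} if it is affine on each simplex of a locally finite triangulation. The restrictions of such maps are dense in $W^{1,p}(\Omega;\R^d)$. (Approximate by an element of $C_c^\infty(\R^d;\R^d)$ and interpolate on a fine uniform triangulation.)
\item If $y\in L^p_{loc}(\Omega;\R^d)$ and $\nabla y\in L^p(\Omega;\R^{d\times d})$, then $y\in W^{1,p}(\Omega;\R^d)$, because $\Omega$ is bounded with Lipschitz boundary, see \cite[Section 1.1.11]{Ma}.
\end{enumerate}

\section{An estimate for the cell problem}\label{sec:estimate}

\subsection{Statement and proof of the estimate}

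Let $\Lambda_N=\{0,\dots,N-1\}^d$ and
\[
f_N(M)=\inf\Big\{\frac1{N^d}\sum_{k\in\Lambda_N}W(Dw(k))\colon\ w\colon\{0,\dots,N\}^d\to\R^d,\ w=y_M\text{ on }\Z^d\cap\partial[0,N]^d\Big\}.
\]
The interior cells of $P_N$ have the corners $\{1,\dots,N-1\}^d$. The condition $y\in\B_1(P_N,y_M)$ prescribes the values $y_M+\text{const}$ at those corners which have a coordinate equal to $1$ or $N-1$. Thus the infimum in \eqref{eq:cell} equals $(N-2)^df_{N-2}(M)$ for $N\ge3$, and we have to study $\lim_Nf_N$.

A function $a$ on $\Z^d$ is called periodic if it is $m\Z^d$-periodic for some $m\ge1$, and then $\langle a\rangle$ denotes its mean over $\Lambda_m$. Our candidate for the limit is
\begin{equation}\label{eq:f}
f(M)=\inf\big\{\langle W(D(y_M+\phi))\rangle\colon\ \phi\colon\Z^d\to\R^d\text{ periodic}\big\}.
\end{equation}
If $w$ is admissible for $f_N(M)$, then $w-y_M$ has an $N\Z^d$-periodic extension. As $y_M$ itself is admissible, we get
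\begin{equation}\label{eq:trivial}
0\le f(M)\le f_N(M)\le C(1+\abs M^p).
\end{equation}

\begin{lem}\label{lem:key}
Let $0<\delta\le1$ and $N\ge1/\delta$. There are weights $\omega_k\ge0$, $k\in\Lambda_N$, with $\sum_k\omega_k\le1+C\delta$ such that, for all $u\colon\Z^d\to\R^d$ and all $M\in\R^{d\times d}$,
\[
f_N(M)\le\sum_{k\in\Lambda_N}\omega_kW(Du(k))+C\delta(1+\abs M^p)
+\frac C{(\delta N)^p}\,\frac1{N^d}\sum_{k\in\Lambda_N}\abs{u(k)-u(0)-Mk}^p.
\]
\end{lem}

\begin{proof}
We may assume $u(0)=0$. On $\{0,\dots,N\}^d$ set
\[
\theta(k)=\min\Big\{1,\frac1{\delta N}\min_i\min\{k_i,N-k_i\}\Big\},\qquad w=\theta u+(1-\theta)y_M,
\]
so that $w$ is admissible for $f_N(M)$. Let $S$ be the set of $k\in\Lambda_N$ having a coordinate with $k_i<\delta N$ or $N-1-k_i<\delta N$. Then $\#S\le2d\lceil\delta N\rceil N^{d-1}\le4d\delta N^d$.

If $k\in\Lambda_N\setminus S$, then $\theta=1$ on $k+\{0,1\}^d$ and so $Dw(k)=Du(k)$. If $k\in S$, we write
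\begin{align*}
w(k+\sigma)-w(k)={}&\theta(k+\sigma)\big(u(k+\sigma)-u(k)\big)+\big(1-\theta(k+\sigma)\big)M\sigma\\
&+\big(\theta(k+\sigma)-\theta(k)\big)\big(u(k)-Mk\big).
\end{align*}
Since $0\le\theta\le1$ and $\abs{\theta(k+\sigma)-\theta(k)}\le(\delta N)^{-1}$, the two bounds in \eqref{eq:growth} give
\[
W(Dw(k))\le C_0\big(W(Du(k))+1+\abs M^p+(\delta N)^{-p}\abs{u(k)-Mk}^p\big)
\]
with $C_0=C_0(d,p,c,c',c'')$. Summing over $k$ proves the claim, with $\omega_k=C_0N^{-d}$ on $S$ and $\omega_k=N^{-d}$ elsewhere.
\end{proof}

It is important that the weights do not depend on $u$ or $M$. This allows us to average the estimate over translates of $u$.

\subsection{The limiting density}

\begin{prop}\label{prop:density}
We have $f_N\to f$ pointwise, and $f$ is continuous. In particular, the limit \eqref{eq:cell} exists and $W_{\rm cont}=f$.
\end{prop}

\begin{proof}
Let $M,M'\in\R^{d\times d}$ and let $\phi$ be $m\Z^d$-periodic. Apply Lemma \ref{lem:key} to $M$ and $u=y_{M'}+\phi(\cdot+j)$, and take the mean over $j\in\Lambda_m$. For each $k$, the mean of $W(Du(k))$ is $\langle W(D(y_{M'}+\phi))\rangle$. Hence
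\[
f_N(M)\le(1+C\delta)\langle W(D(y_{M'}+\phi))\rangle+C\delta(1+\abs M^p)+\frac C{\delta^p}\Big(\abs{M-M'}+\frac{\norm\phi_\infty}N\Big)^p.
\]
Let $N\to\infty$ and then take the infimum over $\phi$. With \eqref{eq:trivial} we obtain, for all $0<\delta\le1$,
\[
f(M)\le\limsup_{N\to\infty}f_N(M)\le f(M')+C\delta(1+\abs M^p+\abs{M'}^p)+C\delta^{-p}\abs{M-M'}^p.
\]
Taking $M'=M$ and $\delta\to0$, and recalling $f\le f_N$, we see that $f_N(M)\to f(M)$. Taking $\delta=\abs{M-M'}^{1/2}$ for $0<\abs{M-M'}\le1$, and exchanging the roles of $M$ and $M'$, we see that $f$ is continuous.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The lower bound}

\begin{prop}\label{prop:liminf}
If $u_\e\to y$ in $L^p_{loc}(\Omega;\R^d)$, then $F(y)\le\liminf F_\e(u_\e)$.
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that $u_\e\in\B_\e(\Omega)$ and that $F_\e(u_\e)$ has a finite limit. By \eqref{eq:growth}, $\norm{D_\e u_\e}_{L^p(\Omega_\e)}\le K$ for some $K$. Every compact subset of $\Omega$ lies in $\Omega_\e$ for small $\e$. So for $\psi\in C_c^\infty(\Omega)$, moving the difference quotient from $\psi$ to $u_\e$,
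\[
\abs{\int_\Omega y\,\partial_j\psi\,dx}=\lim_{\e\to0}\abs{\int_\Omega\frac{u_\e(x+\e e_j)-u_\e(x)}\e\,\psi(x)\,dx}\le K\norm\psi_{L^{p'}(\Omega)}.
\]
As $p>1$, this shows $\nabla y\in L^p(\Omega;\R^{d\times d})$, and thus $y\in W^{1,p}(\Omega;\R^d)$ by (iii).

Fix open sets $U\css V\css\Omega$, a number $0<\delta\le1$, and $h>0$ so small that $U+[0,h]^d\subset V$. Let $N=\lfloor h/\e\rfloor$. For small $\e$ we have $V\subset\Omega_\e$, $N\ge1/\delta$ and $\e N\ge h/2$. Given $x\in U$, we apply Lemma \ref{lem:key} to
\[
u(k)=\e^{-1}u_\e(x+\e k),\qquad M=\nabla y(x).
\]
Since $f\le f_N$, this gives
\begin{equation}\label{eq:pointwise}
\begin{split}
f(\nabla y(x))\le{}&\sum_{k\in\Lambda_N}\omega_kW(D_\e u_\e(x+\e k))+C\delta(1+\abs{\nabla y(x)}^p)\\
&+\frac C{(\delta h)^p}\,\frac1{N^d}\sum_{k\in\Lambda_N}\abs{u_\e(x+\e k)-u_\e(x)-\nabla y(x)\,\e k}^p.
\end{split}
\end{equation}
We integrate over $x\in U$. As $U+\e k\subset\Omega_\e$ and $W\ge0$, the integral of each term $W(D_\e u_\e(\cdot+\e k))$ is at most $F_\e(u_\e)$. For the last sum we use that, for $\xi\in[0,h]^d$, the identity $y(x+\xi)-y(x)=\int_0^1\nabla y(x+t\xi)\xi\,dt$ holds for a.e.\ $x\in U$. By Minkowski's inequality,
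\[
\norm{u_\e(\cdot+\xi)-u_\e-(\nabla y)\xi}_{L^p(U)}\le2\norm{u_\e-y}_{L^p(V)}+\sqrt d\,h\,\rho(h),
\]
where $\rho(h)=\sup_{\eta\in[0,h]^d}\norm{\nabla y(\cdot+\eta)-\nabla y}_{L^p(U)}$. Altogether,
\[
\int_Uf(\nabla y)\,dx\le(1+C\delta)F_\e(u_\e)+C\delta\int_\Omega(1+\abs{\nabla y}^p)\,dx
+\frac C{\delta^p}\Big(\frac{\norm{u_\e-y}_{L^p(V)}}h+\rho(h)\Big)^p.
\]
Translations are continuous in $L^p$, so $\rho(h)\to0$ as $h\to0$. It remains to let $\e\to0$, then $h\to0$, then $\delta\to0$, and to exhaust $\Omega$ by the sets $U$.
\end{proof}

\subsection{The upper bound}

Periodic perturbations of different affine pieces can simply be placed side by side.

\begin{lem}\label{lem:ansatz}
Let $T_1,\dots,T_r\subset\Omega$ be disjoint open sets with $\abs{\partial T_i}=0$. Let $z\colon\R^d\to\R^d$ be Lipschitz, and affine with gradient $M_i$ on $T_i$. Given periodic $\phi_1,\dots,\phi_r\colon\Z^d\to\R^d$, define the lattice deformation
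\[
u_\e(x)=\begin{cases}
z(\bar x)+\e\phi_i(\lfloor x/\e\rfloor)&\text{if }\bar x\in T_i,\\
z(\bar x)&\text{if }\bar x\notin T_1\cup\dots\cup T_r,
\end{cases}
\]
with the integer part taken in each coordinate. Then $u_\e\to z$ uniformly, $D_\e u_\e$ is uniformly bounded, and
\[
\int_{T_i}W(D_\e u_\e)\,dx\to\abs{T_i}\,\langle W(D(y_{M_i}+\phi_i))\rangle.
\]
\end{lem}

\begin{proof}
The first two claims hold because $z$ is Lipschitz and the $\phi_i$ are bounded. Let $a_i=W(D(y_{M_i}+\phi_i))$. If $x\in T_i$ has distance more than $2\sqrt d\,\e$ from $\partial T_i$, then $\bar x+\e\{0,1\}^d\subset T_i$ and hence $W(D_\e u_\e(x))=a_i(\lfloor x/\e\rfloor)$. The remaining part of $T_i$ has measure tending to zero, and both functions are uniformly bounded there. Finally, $\int_{T_i}a_i(\lfloor x/\e\rfloor)\,dx\to\abs{T_i}\langle a_i\rangle$ as $a_i$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
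The assertions on $W_{\rm cont}$ are contained in Proposition \ref{prop:density}. Since $F_\e$ and $F$ are invariant under the addition of constants, Proposition \ref{prop:liminf} gives the $\liminf$-inequality in both topologies. A recovery sequence in $L^p(\Omega;\R^d)$ also serves for $L^p_{loc}(\Omega;\R^d)/\R$, and any sequence converging to $y$ will do if $F(y)=\infty$. By (i) it therefore suffices to show $F''\le F$ on $W^{1,p}(\Omega;\R^d)$.

If $z$ is piecewise affine, we apply Lemma \ref{lem:ansatz} to the finitely many nonempty intersections $T_i$ of its open simplices with $\Omega$. They cover $\Omega$ up to a null set, and $F_\e(u_\e)\le\int_\Omega W(D_\e u_\e)\,dx$. Taking the infimum over the $\phi_i$, we get from \eqref{eq:f}
\[
F''(z)\le\sum_i\abs{T_i}f(M_i)=F(z).
\]
Now $F$ is continuous on $W^{1,p}(\Omega;\R^d)$, because $f$ is continuous and satisfies \eqref{eq:trivial}, while $F''$ is lower semicontinuous. By (ii) the inequality extends to all of $W^{1,p}(\Omega;\R^d)$.
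\end{proof}

\section{Compactness and the boundary value problem}\label{sec:bvp}

For a function $u$ that is constant on every $\e$-cell, let $\tilde u$ be the continuous function which is affine in each variable on every cell and agrees with $u$ on $\e\Z^d$. On each cell,
\begin{equation}\label{eq:interpol}
\abs{\tilde u-u}\le C\e\abs{D_\e u},\qquad\abs{\nabla\tilde u}\le C\abs{D_\e u}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Exhaust $\Omega$ by nonempty connected open sets $U_1\css U_2\css\dots$ with Lipschitz boundary, and let $c_\e$ be the mean of $\tilde u_\e$ over $U_1$. By \eqref{eq:growth}, \eqref{eq:interpol} and Poincar\'e's inequality, $\tilde u_\e-c_\e$ is bounded in each $W^{1,p}(U_j;\R^d)$ for small $\e$. By Rellich's theorem a diagonal subsequence converges in $L^p_{loc}(\Omega;\R^d)$ to some $y$, and by \eqref{eq:interpol} so does $u_\e-c_\e$. Proposition \ref{prop:liminf} shows that $F(y)<\infty$, so $y\in W^{1,p}(\Omega;\R^d)$.
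\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
Let $F^g_\e(u_\e)$ be bounded, and extend $u_\e$ by $g(\bar x)$ on the cells that miss $\Omega$. Then $u_\e(x)=g(\bar x)$ at every corner $x$ of a cell that is not an interior cell. Indeed, for boundary cells this is the boundary condition. For the others $x\notin\Omega$, so that $Q_\e(x)$ is a boundary cell or misses $\Omega$. Consequently $D_\e u_\e$ is uniformly bounded outside $\Omega_\e$, and $\tilde u_\e\to g$ uniformly outside $\Omega$.

Let $B$ be a ball with $\Omega\css B$. By \eqref{eq:growth}, \eqref{eq:interpol} and Poincar\'e's inequality, $\tilde u_\e$ is bounded in $W^{1,p}(B;\R^d)$. Hence a subsequence of $u_\e$ converges in $L^p(B;\R^d)$ to some $y\in W^{1,p}(B;\R^d)$ with $y=g$ on $B\setminus\Omega$. As $\Omega$ has Lipschitz boundary, $y\in g+W_0^{1,p}(\Omega;\R^d)$. This proves the compactness statement and, together with Proposition \ref{prop:liminf}, the $\liminf$-inequality.

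For the upper bound, let first $y\in g+C_c^\infty(\Omega;\R^d)$. Take a finite union $U\css\Omega$ of open cubes, a function $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $U$, and piecewise affine maps $y_j\to y$ in $W^{1,p}(\Omega;\R^d)$. The Lipschitz maps $v_j=y+\chi(y_j-y)$ converge to $y$ in $W^{1,p}(\Omega;\R^d)$, equal $y_j$ on $U$ and equal $g$ near $\partial\Omega$. Apply Lemma \ref{lem:ansatz} to $z=v_j$ and the intersections of the open simplices of $y_j$ with $U$. The resulting $u_\e$ lie in $\B_\e(\Omega,g)$ for small $\e$. At every $x\in\Omega\setminus\overline U$ where $v_j$ is differentiable, hence almost everywhere in $\Omega\setminus U$, we have $D_\e u_\e(x)\to(\nabla v_j(x)\sigma)_\sigma$. Using \eqref{eq:growth} and bounded convergence on $\Omega\setminus U$, and taking the infimum over the $\phi_i$, we find
\[
(F^g)''(v_j)\le\int_Uf(\nabla v_j)\,dx+C\int_{\Omega\setminus U}(1+\abs{\nabla v_j}^p)\,dx,
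\]
where $(F^g)''$ is formed from $F_\e^g$ as in (i). Letting $j\to\infty$ and then exhausting $\Omega$ by the sets $U$, we obtain $(F^g)''(y)\le F(y)$ by lower semicontinuity. By density this extends to all $y\in g+W_0^{1,p}(\Omega;\R^d)$.
\end{proof}

\end{document}
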